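\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Ker}{Ker}
\newcommand{\eps}{\varepsilon}
\newcommand{\Pf}{\smallskip\noindent{\sl Proof. }}
\newcommand{\Fp}{\hfill$\Box$\par\bigskip}

\begin{document}
\title{On Frobenius groups with simple kernel and given periodic complement}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An automorphism $\varphi$ of prime order $p$ of a group $N$ is {\it splitting} if $xx^{\varphi}\cdots x^{\varphi^{p-1}}=1$ for all $x\in N$. Sozutov asked in \cite[Problem 10.59]{Kou} whether a $p'$-group with such an automorphism is locally nilpotent. We give a negative answer for all large primes $p$, as a consequence of a realization theorem for Frobenius groups. Every periodic group without non-trivial elements of small order is the complement of a Frobenius group whose kernel is simple and contains any given group. There are also such Frobenius groups with a simple kernel which is torsion-free, or of prime exponent. The proof uses the small cancellation theory of Delzant, Gromov and Coulon to impose Burnside relations outside a normal subgroup, with no restriction on the torsion inside it.
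\end{abstract}

\section{Introduction}

Finite Frobenius groups have a very rigid structure. Recall that a semidirect product $G=N\rtimes Q$ of non-trivial groups is a {\it Frobenius group}, with kernel $N$ and complement $Q$, if $Q$ is malnormal and every element outside $N$ is conjugate to an element of $Q$. When $G$ is finite, the kernel is nilpotent by Thompson \cite{Th59}, and the abelian subgroups of the complement are cyclic by a theorem of Burnside. In this paper we show that both statements fail for infinite groups, even if $Q$ is finite and $G$ has finite exponent, see Theorem \ref{main}.

Let us first recall the two problems which lead to this question. If $Q=\langle t\rangle$ has prime order $p$, then $(xt^{-1})^p=1$ for all $x\in N$, so $t$ induces a splitting automorphism of $N$. A finite group with a splitting automorphism of prime order is nilpotent, by Hughes--Thompson \cite{HT59} and Kegel \cite{Ke61}. Khukhro proved the same for soluble groups, and for $p=2,3$ it is true for all groups, see \cite{Kh93}. Sozutov's problem \cite[Problem 10.59]{Kou} asks whether every $p'$-group with a splitting automorphism of order $p$ is locally nilpotent. Some hypothesis on torsion is needed here, because of the free Burnside groups of exponent $p$.

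The second problem, due to Starostin \cite[Problem 6.53]{Kou}, asks which groups are kernels and which are complements of arbitrary Frobenius groups. Bludov \cite{Bl97} showed that every group embeds in a kernel and that every right-orderable group is a complement. These complements are torsion-free. Torsion changes the nature of the problem, since an element of order $n$ in $Q$ forces the equation $x^n=1$ on a whole coset of $N$.

The closest examples that we know come from Adian's periodic products \cite{Ad76}. If $H$ has no involutions and $p$ is large, the $p$-periodic product of $H$ and $C_p$ maps onto $C_p$, and the kernel contains $H$ and has a splitting automorphism. But all elements of this kernel that are not conjugate into $H$ have order $p$, so it says nothing about Sozutov's problem. We have to control the orders inside and outside the kernel separately.

Let $n_0$ be a large absolute constant, let $Q\neq1$ be a periodic group whose non-trivial elements have order at least $n_0$, and let $H\neq 1$ be any group. We will prove the following.
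\begin{itemize}
\item[(a)] There is a Frobenius group $N\rtimes Q$ such that $N$ is simple, $H\subseteq N$, and every element of finite order of $N$ is conjugate into $H$.
\item[(b)] If $H$ has no involutions and has an element of finite order at least $n_0$, there is a Frobenius group $N\rtimes Q$ such that $H\subseteq N$ and every element of $N$ is conjugate into $H$. Here $N$ is non-abelian simple whenever $H$ is simple.
\item[(c)] For distinct primes $p,q\ge n_0$ there is a finitely generated infinite simple group of exponent $q$ with a splitting automorphism of order $p$.
\end{itemize}

Claim (c) answers Sozutov's problem, and (a) gives torsion-free counterexamples as well. For Starostin's problem, (a) shows that the only obstruction for a periodic group to be a complement comes from its elements of small order. For instance, $C_p\times C_p$ and all other groups of large prime exponent are complements. Our method gives no information on the primes between $5$ and $n_0$.

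The proof follows the induction scheme of Delzant--Gromov \cite{DG08} and Coulon \cite{Co14,Co16}. The estimates of Sections 2 and 3 are adaptations of theirs, and the importance of uniform constants was stressed by Coulon--Gruber \cite{CG19}. Exponents which vary with the element already occur in Ol'shanskii's graded presentations \cite[\S25]{Ol91}, and we expect that a periodic counterexample to Sozutov's problem can also be obtained from them. Burnside relations on only part of a group with involutions were imposed by Amelio--Andr\'e--Tent \cite{AAT}. The idea of conjugating all new cyclic subgroups into a fixed subgroup is that of Ivanov's periodic groups with finitely many conjugacy classes \cite[\S41]{Ol91}. We need a version of the induction with variable exponents, arbitrary torsion in the kernel, and no lower bound on the translation lengths in the kernel. We derive it in Sections 2--4 from the basic small cancellation theorem, and construct the Frobenius groups in Section 5.

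\section{Thin actions on hyperbolic spaces}

First we fix some notation. Let $X$ be a $\delta$-hyperbolic length space, with $\delta>0$. A {\it segment} is a path, parametrized by arc length, whose length exceeds the distance between its ends by at most $\delta$. For an isometry $g$ we put
$$\|g\|=\lim_{k\to\infty} d(x,g^kx)/k,\qquad F(g,s)=\{x\in X\mid d(x,gx)\le s\}.$$
Thus $\|g\|\le d(x,gx)$ for every $x$. We call $g$ {\it loxodromic} if $\|g\|>0$ and {\it elliptic} otherwise; the actions considered below have no parabolic elements.

Suppose that a group $G$ acts on $X$ by isometries. A loxodromic $g\in G$ fixes exactly two points at infinity. Let $E(g)$ be the stabilizer of this pair and $E^+(g)$ the subgroup which fixes both points. The group $E(g)$ contains the centralizer of $g$, and $E(u)=E(g)$ for every loxodromic $u\in E(g)$. The {\it cylinder} $Y_g$ is the standard neighbourhood of the quasi-geodesics joining the two points \cite[Section 3]{Co16}. It depends only on these points, it is unbounded and strongly quasi-convex, and its stabilizer is $E(g)$.

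We use the following standard facts, see \cite{CDP90}, \cite[Section 2]{Co14} and \cite[Section 3]{Co16}. They hold with $\eta=c\delta$, for any sufficiently large absolute constant $c\ge10$.
\begin{itemize}
\item[(H1)] For every $x$ and $g$ there is $z\in F(g,\|g\|+\eta)$ with $d(x,z)\le d(x,gx)$.
\item[(H2)] A segment with ends in $F(g,s)$ is contained in $F(g,s+\eta)$.
\item[(H3)] Take a segment with ends in $F(g,s)\cap F(h,s)$ and remove a piece of length $10(s+\eta)$ at each end. What remains lies in $F(w,\eta)$, for every word $w$ of length at most $6$ in $g^{\pm1},h^{\pm1}$ with both exponent sums zero. (The reason is that $g$ and $h$ act on the middle of the segment as translations, up to an error $O(\delta)$.)
\item[(H4)] If $g$ is loxodromic and $u\in E^+(g)$, then $Y_g\subseteq F(u,\|u\|+\eta)$. The signed translation length is a homogeneous quasimorphism $\tau:E^+(g)\to\mathbb R$ with $|\tau(u)|=\|u\|$. It changes sign under conjugation by elements of $E(g)\setminus E^+(g)$.
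\item[(H5)] If $\|g\|\ge\eta$, then $d(x,Y_g)\le d(x,gx)$ for all $x$.
\end{itemize}

Now fix a periodic group $Q$ without involutions, and let $m$ be an odd integer or $\infty$. A {\it $Q$-group} is a group $G$ with a homomorphism $\theta:G\to Q$. If $m<\infty$, we also require that $G$ has no involutions. An element $g\in G$ is {\it marked} if $\theta(g)\ne1$, or if $m<\infty$ and $g\ne1$. For a marked element we define
$$n(g)=\begin{cases}\text{the order of }\theta(g)&\text{if }\theta(g)\ne1,\\ m&\text{if }\theta(g)=1.\end{cases}$$
Only marked elements will receive Burnside relations.

\begin{definition}\label{thin}
An action of a $Q$-group $G$ on a $\delta$-hyperbolic length space is \emph{$(\delta,D,\eps)$-thin} if the following holds.
\begin{itemize}
\item[(T1)] If $g\neq1$ is elliptic, then $\diam F(g,\eta)\le D$.
\item[(T2)] If $g$ and $h$ do not commute, then $\diam\,(F(g,\eta)\cap F(h,\eta))\le D$.
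\item[(T3)] If $g$ is marked and loxodromic, then $\|g\|\ge\eps$.
\end{itemize}
\end{definition}

\begin{lemma}\label{basic}
A $(\delta,D,\eps)$-thin action, with $\eps>0$, has the following properties.
\begin{itemize}
\item[(a)] If $g\ne1$ is elliptic, then $\diam F(g,s)\le D+2s$.
\item[(b)] If $g$ is loxodromic, then $E^+(g)$ is abelian and all other elements of $E(g)$ are involutions. If $g$ is also marked, then $E(g)$ is infinite cyclic.
\item[(c)] If $g$ and $h$ do not commute, then $\diam\,(F(g,s)\cap F(h,s))\le D+20(s+\eta)$.
\end{itemize}
\end{lemma}

\Pf Part (a) follows from (H1) and (T1).

(b) Any four elements of $E^+(g)$ move the points of the unbounded set $Y_g$ by a bounded amount. By (H3), any two commutators in $E^+(g)$ therefore move arbitrarily long common segments by at most $\eta$, and they commute by (T2). Hence $E^+(g)$ is metabelian, and the homogeneous quasimorphism $\tau$ is a homomorphism. It is injective by (H4) and (T1). An element $t\in E(g)\setminus E^+(g)$ thus inverts the torsion-free group $E^+(g)$. Since $t$ commutes with $t^2\in E^+(g)$, we get $t^2=1$.

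Let $g$ be marked. If such an involution $t$ exists, then $m=\infty$ and $\theta(t)=1$. This gives $\theta(g)=\theta(g)^{-1}$, so $\theta(g)=1$, which is false. Hence $E(g)=E^+(g)$. If this group is not cyclic, it contains some $u$ with $0<\|u\|<\eps$. By (T3) we have $m=\infty$ and $\theta(u)=1$. Then all elements $gu^k$ are marked, hence non-trivial and loxodromic, and one of them has $\|gu^k\|<\eps$. This contradicts (T3).

(c) Suppose that the diameter is larger. Then $g$ and $h$ are loxodromic by (a). Let $u=[g,h]\neq1$. By (H3) there are two points at distance greater than $D$ which are moved at most $\eta$ by $u$, $gug^{-1}$ and $huh^{-1}$. So $u$ is loxodromic by (T1), and it commutes with these two conjugates by (T2). It follows that $g,h\in E(u)$. As they have infinite order, they commute by (b), a contradiction. \Fp

\section{Small cancellation and thin actions}

We next show that thinness survives one round of Burnside relations, with the same constants.

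Let $G$ act on a $\delta$-hyperbolic length space $X$, and let $\mathcal R$ be a conjugation-invariant family of pairs $(\langle g\rangle,Y_g)$ with $g$ loxodromic. Let $T$ be the infimum of $\|g\|$ over $\mathcal R$. Let $\Delta$ be the supremum, over two distinct pairs, of the diameter of the intersection of the $5\delta$-neighbourhoods of their cylinders. Denote by $K$ the normal subgroup generated by all these elements $g$, and put $\bar G=G/K$.

The {\it cone-off} $(\dot X,\dot d)$ is obtained by attaching a hyperbolic cone of radius $\rho$ to each cylinder. The open balls of radius $\rho$ around the apices are disjoint, and their complement is $X$. In particular distinct apices are at least $2\rho$ apart. The points of a cylinder are at distance $\rho$ from its apex, and a point at distance $s\le\rho$ from an apex is within $\rho-s$ of a point of $X$. For $x,y\in X$ we have
\begin{equation}\label{compare}
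\dot d(x,y)\le d(x,y),\qquad d(x,y)\le\pi\sinh\bigl(\dot d(x,y)/2\bigr)\ \text{ if }\ \dot d(x,y)<2\rho,
\end{equation}
see \cite[Sections 4 and 5]{Co14}. We put $\bar X=\dot X/K$, with the quotient metric, and use bars for images in $\bar X$ and $\bar G$. The following is the small cancellation theorem of Delzant--Gromov, in the form given by Coulon in \cite{Co14} and \cite[Section 5]{Co16}; see also \cite[Section 4]{Co18}.

\begin{theorem}\label{SC}
There are absolute constants $\delta_0,\delta_1,\Delta_0,\rho_0>0$ with the following property. If $\rho\ge\rho_0$, $\delta\le\delta_0$, $\Delta\le\Delta_0$ and $T\ge10\pi\sinh\rho$, then:
\begin{enumerate}
\item[(1)] $\bar X$ is a $\delta_1$-hyperbolic length space.
\item[(2)] If $v$ is the apex of $(\langle g\rangle,Y_g)$, then $G\to\bar G$ induces an isomorphism from $E(g)/\langle g\rangle$ onto the stabilizer of $\bar v$.
\item[(3)] If $z\in\dot X$ is at distance at least $\rho/2$ from all apices, then the ball $B(z,\rho/20)$ maps isometrically onto $B(\bar z,\rho/20)$, and every non-trivial element of $K$ moves $z$ by at least $\rho/5$.
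\end{enumerate}
\end{theorem}

We now choose our constants. Enlarge $c$ so that $\eta=c\delta_1\ge1$, and put
$$a=\pi\sinh(2\eta),\qquad \rho=\max\{\rho_0,10^4a\},\qquad r=\rho/100,\qquad D=3\rho.$$
Note that $\delta_1\le\eta\le a$, $a\ge2$ and $r\ge100a$. Then choose $\lambda>0$, $\eps$ and an integer $n_0\ge3$, in this order, such that
\begin{equation}\label{constants}
\begin{gathered}
\lambda\delta_1\le\delta_0,\qquad \lambda(D+80\eta)\le\min\{\Delta_0,1\},\\
\eps=\lambda\eta^2/(2a),\qquad n_0\lambda\eps\ge10\pi\sinh\rho.
\end{gathered}
\end{equation}
In particular $\lambda<1$, $\lambda\eta\le1$ and $\eps\le\eta$. None of these numbers depends on $Q$ or $m$. From now on {\it thin} means $(\delta_1,D,\eps)$-thin, and {\it we assume that $m\ge n_0$ and that all non-trivial elements of $Q$ have order at least $n_0$}.

Consider a thin action of a $Q$-group $G$ on a space $X_0$. Call an element $g$ {\it short} if it is marked and $0<\|g\|\le\eta$. By Lemma \ref{basic}(b) we then have $E(g)=\langle h\rangle$, and $h$ is short too. Let $\mathcal R$ consist of the pairs $(\langle h^{n(h)}\rangle,Y_h)$ for all such $h$. The elements $h$ of two distinct pairs do not commute. By (H4), the $5\delta_1$-neighbourhood of $Y_h$ lies in $F(h,3\eta)$. Hence $\Delta\le D+80\eta$ by Lemma \ref{basic}(c), and $T\ge n_0\eps$ by (T3).

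Let $X$ be the space $X_0$ with its metric multiplied by $\lambda$. By (\ref{constants}), Theorem \ref{SC} applies to $X$ and $\mathcal R$. (If $\mathcal R$ is empty, then $\bar X=X$.) The map $\theta$ factors through $\bar G$. The stabilizer of the apex over $Y_h$ is $\langle h\rangle$ in $G$, and it is cyclic of order $n(h)$ in $\bar G$. Every short element fixes an apex. A non-trivial element of $G$ fixes at most one apex, and none if it is elliptic.

In the rest of this section, $\|g\|$ and $F(g,s)$ refer to $X$ when $g\in G$. So (H1)--(H5) hold there with $\lambda\eta$ in place of $\eta$, and $\|\bar g\|\le\|g\|$. Lemma \ref{basic} gives
\begin{align}
\diam F(g,a)&\le2a+1&&\text{if $g\neq1$ is elliptic},\label{ell}\\
\diam\,(F(g,a)\cap F(h,a))&\le20a+1&&\text{if }gh\ne hg.\label{comm}
\end{align}
Call a point of $\dot X$ or $\bar X$ {\it deep} if its distance from some apex is less than $\rho-\eta$. The next lemma allows us to pass from $\bar X$ back to $X$.

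\begin{lemma}\label{lift}
\begin{itemize}
\item[(a)] An element of $G$ or $\bar G$ which moves a deep point by at most $2\eta$ fixes the corresponding apex.
\item[(b)] If $z\in\dot X$ is not deep, there is $x\in X$ with $\dot d(z,x)\le\eta$ such that $x\in F(g,a)$ for all $g\in G$ with $\dot d(z,gz)\le2\eta$.
\item[(c)] Let $z\in\dot X$ be at distance at least $\rho/2$ from all apices. If $\bar g$ moves $\bar z$ by at most $r$, it has a unique preimage $g$ which moves $z$ by at most $r$, called its \emph{lift at $z$}. Moreover $\dot d(y,gy)=d(\bar y,\bar g\bar y)$ for all $y$ with $\dot d(z,y)\le r$.
\end{itemize}
\end{lemma}

\Pf In (a) the apex is moved by less than $2\rho$. In (b) take any $x\in X$ within $\eta$ of $z$. Then $\dot d(x,gx)\le4\eta$, and we apply (\ref{compare}). For (c) we use Theorem \ref{SC}(3). The point $\bar g\bar z$ has a preimage within $r$ of $z$, which is $gz$ for some preimage $g$ of $\bar g$. Two such elements differ by an element of $K$ moving $z$ at most $2r$, so they are equal. Finally, $y$ and $gy$ both lie in $B(z,\rho/20)$. \Fp

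We treat in turn the loxodromic elements, the stabilizers of the apices and the elliptic elements.

\begin{lemma}\label{lox}
If $g\in G$ fixes no apex and $0<\|g\|\le a$, then $\|\bar g\|\ge\eta\|g\|/(2a)$.
\end{lemma}

\Pf Choose $k\ge1$ with $a<k\|g\|\le2a$, and let $u=g^k$. As $E(u)=E(g)$, the element $u$ fixes no apex. By (H1) there is $x\in F(u,3a)$, and $u$ is the lift of $\bar u$ at $x$.

Suppose that $\|\bar u\|\le\eta$. By (H1) in $\bar X$, some point within $3a$ of $\bar x$ is moved at most $2\eta$ by $\bar u$. By Lemma \ref{lift}(c), some point of $\dot X$ is moved at most $2\eta$ by $u$. Parts (a) and (b) of that lemma now give $\|u\|\le a$, a contradiction. Hence $k\|\bar g\|>\eta$, and the claim follows. \Fp

\begin{lemma}\label{apex}
If $\bar g\ne1$ fixes an apex $\bar v$, then every point of $F(\bar g,\eta)$ is within $\rho+r$ of $\bar v$. In particular $\bar g$ fixes no other apex.
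\end{lemma}

\Pf Otherwise, by (H2), there is a segment of length greater than $\rho+r$ which starts at $\bar v$ and lies in $F(\bar g,2\eta)$. Let $\bar z$ and $\bar y$ be its points with parameters $\rho-r/2$ and $\rho+r/2$. Choose preimages $v$, $z$ and $y$ with $\dot d(v,z)<\rho-\eta$ and $\dot d(z,y)\le r$. The point $z$ is at distance at least $\rho/2$ from all apices, and
\begin{equation}\label{far}
\dot d(v,y)\ge\rho+r/2-\delta_1\ge\rho+49a.
\end{equation}
The lift $g$ of $\bar g$ at $z$ moves $z$ and $y$ by at most $2\eta$. Hence it fixes $v$, and no other apex. If $Y_h$ is the cylinder of $v$, then $g$ is a non-trivial power of $h$, so $\|g\|\ge\lambda\eps$. The point $y$ is not deep, by (\ref{far}) and Lemma \ref{lift}(a). It is therefore within $\eta$ of some $x\in F(g,a)$.

By (H1) there is $x'\in F(g,\|g\|+\lambda\eta)$ with $d(x,x')\le a$. Let $k=\lceil\lambda\eta/\|g\|\rceil$. Applying (H5) to $g^k$ and using (\ref{constants}) we obtain
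$$d(x',Y_h)\le k(\|g\|+\lambda\eta)\le\|g\|+2\lambda\eta+\frac{(\lambda\eta)^2}{\lambda\eps}\le a+2+2a\le 4a.$$
Thus $\dot d(v,y)\le\rho+5a+\eta$, which contradicts (\ref{far}). \Fp

\begin{lemma}\label{elliptic}
\begin{itemize}
\item[(a)] If $g\ne1$ is elliptic, then $\bar g$ is non-trivial and elliptic, and it fixes no apex.
\item[(b)] Two elliptic elements of $G$ with the same image in $\bar G$ are conjugate by an element of $K$.
\item[(c)] An elliptic element of $\bar G$ fixes an apex or is the image of an elliptic element of $G$.
\end{itemize}
\end{lemma}

\Pf (a) By (H1) there is $x\in F(g,\eta)$, so $g\notin K$ by Theorem \ref{SC}(3). Clearly $\|\bar g\|=0$. We claim that
\begin{equation}\label{near}
F(\bar g,\eta)\subseteq B(\bar x,r/2).
\end{equation}
If not, (H2) gives $\bar y\in F(\bar g,2\eta)$ with $r/2-\delta_1\le d(\bar x,\bar y)\le r/2$. As $g$ fixes no apex, Lemma \ref{lift} yields a point $x'\in F(g,a)$ with $d(x,x')\ge r/2-\delta_1-\eta\ge48a$. This contradicts (\ref{ell}). So (\ref{near}) holds, and $\bar g$ fixes no apex.

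(b) Let $g,g'$ be the two elements. By (a) we may assume that both are non-trivial. Take $x$ as above and $x'\in F(g',\eta)$. By (\ref{near}) there is $k\in K$ with $\dot d(x,kx')\le r$. By Lemma \ref{lift}(c), $g$ moves $kx'$ by at most $\eta$ in $\dot X$. Hence $g$ and $kg'k^{-1}$ are both the lift of $\bar g$ at $kx'$.

(c) Let $\bar g$ be elliptic and fix no apex. A point of $F(\bar g,\eta)$ is not deep, so Lemma \ref{lift} gives a preimage $g$ with $\|g\|\le a$. It fixes no apex, hence it is elliptic by Lemma \ref{lox}. \Fp

\begin{proposition}\label{step}
The group $\bar G$ is a $Q$-group, and its action on $\bar X$ is thin.
\end{proposition}

\Pf The stabilizers of the apices have odd order. So by Lemma \ref{elliptic}, $\bar G$ has no involutions if $G$ has none.

For (T1) and (T2), let $\bar g,\bar h$ be non-trivial elements, possibly equal, such that $F(\bar g,\eta)\cap F(\bar h,\eta)$ has diameter greater than $D$. We must show that they are loxodromic and commute. By Lemma \ref{apex} neither fixes an apex. By (H2) there are points $\bar z,\bar y$ with $r-\delta_1\le d(\bar z,\bar y)\le r$ which both elements move by at most $2\eta$. These points are not deep. Let $g,h$ be the lifts at a preimage of $\bar z$. By Lemma \ref{lift},
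$$\diam\,(F(g,a)\cap F(h,a))\ge r-\delta_1-2\eta\ge97a.$$
By (\ref{ell}) and (\ref{comm}), $g$ and $h$ are loxodromic and commute. Their images are loxodromic by Lemma \ref{lox}.

For (T3), let $\bar g$ be marked and loxodromic. As $\eps\le\eta$, we may assume that $\|\bar g\|\le\eta$. Then $\bar g$ fixes no apex and moves some point by at most $2\eta$. By Lemma \ref{lift} it has a preimage $g$ with $\|g\|\le a$. This element is marked and loxodromic. It fixes no apex, so it is not short, which means that $\|g\|>\lambda\eta$. Lemma \ref{lox} gives $\|\bar g\|\ge\lambda\eta^2/(2a)=\eps$. \Fp

\section{Periodic quotients and malnormal families}

We now iterate the construction of Section 3.

\begin{definition}
A \emph{malnormal family} in a group is a conjugation-invariant set of non-trivial self-normalizing subgroups, any two of which intersect trivially. A \emph{block system} of a $Q$-group is a malnormal family such that the non-trivial elements of its members, the \emph{blocks}, are exactly the marked elements. A cyclic subgroup is \emph{standard} if it is generated by a marked element $h$ of order $n(h)$.
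\end{definition}

The members of a malnormal family are malnormal, and all non-trivial elements of a standard subgroup are marked.

\begin{theorem}\label{limit}
Let $G_0$ be a $Q$-group with a thin action. Then there are a quotient $Q$-group $G_\infty$ of $G_0$ and a malnormal family $\mathcal Z$ of standard cyclic subgroups of $G_\infty$ such that the following holds.
\begin{enumerate}
\item[(1)] The image of a non-trivial elliptic element of $G_0$ is non-trivial and lies in no member of $\mathcal Z$.
\item[(2)] Two elliptic elements of $G_0$ with the same image are conjugate by an element of the kernel of $G_0\to G_\infty$.
\item[(3)] An element of $G_\infty$ which is marked or has finite order is the image of an elliptic element of $G_0$, or lies in a member of $\mathcal Z$.
\end{enumerate}
\end{theorem}

\Pf Proposition \ref{step} gives epimorphisms $G_0\to G_1\to\cdots$ of $Q$-groups with thin actions. Let $G_\infty$ be the direct limit, which is again a $Q$-group. Let $\mathcal Z$ consist of the images of the stabilizers of the apices in all $G_j$ with $j\ge1$.

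Every equation in $G_\infty$ already holds in some $G_k$. By Lemma \ref{elliptic}(a),(b) and induction on $k$, the non-trivial elliptic elements of any $G_j$ survive in $G_\infty$, and (2) holds with $G_j$ in place of $G_0$. In particular the members of $\mathcal Z$ are standard.

By Lemma \ref{apex}, the stabilizers of the apices form a malnormal family in $G_j$. By Lemma \ref{elliptic}(a), they contain no image of a non-trivial elliptic element of $G_{j-1}$. In particular they meet trivially the images of the stabilizers from earlier stages. Property (2) for $G_j$ transfers these statements to $G_\infty$. This proves (1) and shows that $\mathcal Z$ is a malnormal family.

An element of finite order in $G_\infty$ comes from an element of finite order in some $G_k$, which is elliptic. If an element of $G_\infty$ is marked, take a preimage $g_0\in G_0$. Its images $g_k\in G_k$ are marked and satisfy $\|g_k\|\le\lambda^k\|g_0\|$. By (T3) they are elliptic for large $k$. In both cases (3) follows from Lemma \ref{elliptic}(c), by descending induction on $k$. \Fp

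We will only apply the theorem to actions on trees.

\begin{corollary}\label{tree}
Let a $Q$-group $\Gamma$ act without inversions on a simplicial tree, so that the fixed subtree of each non-trivial element has diameter at most $2$. Let $\mathcal C$ be a malnormal family such that the non-trivial elements of its members are exactly the marked elliptic elements. Then $\Gamma$ has a quotient $Q$-group $G$ with the following properties.
\begin{enumerate}
\item[(1)] The vertex stabilizers embed in $G$.
\item[(2)] The images of the members of $\mathcal C$, together with some standard cyclic subgroups, form a block system of $G$.
\item[(3)] Every unmarked element of finite order in $G$ is the image of an unmarked element of finite order in $\Gamma$.
\end{enumerate}
\end{corollary}

\Pf Give the edges length $2\eta$. If $g$ is loxodromic, then $\|g\|\ge2\eta$ and $F(g,\eta)$ is empty. If $g\ne1$ is elliptic, then $\diam F(g,\eta)\le5\eta$. So the action is thin, and we take the quotient of Theorem \ref{limit}. Part (2) of that theorem shows that the images of the members of $\mathcal C$ form a malnormal family. The rest follows from parts (1) and (3). \Fp

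\section{Kernels and complements of Frobenius groups}

We assume now that $Q\neq1$, and fix a group $H\ne1$. If $m<\infty$, we suppose that $H$ has no involutions and has an element of order $m$. The Frobenius groups will be unions of chains of groups of the following kind.

\begin{definition}
Let $G$ be a $Q$-group with a block system, containing $Q$ and $H$, such that $\theta$ is the identity on $Q$ and trivial on $H$. We call $G$ \emph{admissible} if:
\begin{enumerate}
\item[(1)] $Q$ is a block, and so is $H$ when $m<\infty$; the conjugates of these blocks are called \emph{principal};
\item[(2)] all other blocks are standard cyclic subgroups;
\item[(3)] every unmarked element of finite order is conjugate into $H$.
\end{enumerate}
For admissible groups $G\subseteq G'$ with compatible maps $\theta$, we write $G\preceq G'$ if each block of $G$ is a block of $G'$ or lies in a principal block of $G'$.
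\end{definition}

Admissible groups exist. To see this, apply Corollary \ref{tree} to $H*Q$ acting on its Bass--Serre tree \cite{Se80}, with $\mathcal C$ the set of conjugates of $Q$, and also of $H$ if $m<\infty$.

The relation $\preceq$ is transitive, and the union of a $\preceq$-chain is an admissible upper bound for it. Indeed, take as blocks of the union the principal ones and those subgroups which are blocks of all sufficiently late terms. Every marked element lies in one of them. They form a malnormal family, because any two of them and any given element can be found in one term of the chain, in which both are blocks.

The next two lemmas provide the successor steps. Neither of them increases infinite cardinalities.

\begin{lemma}\label{hnn}
If $C$ is a non-principal block of an admissible group $G$, then there is $G'\succeq G$ such that $C$ lies in a principal block of $G'$.
\end{lemma}

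\Pf Let $C=\langle h\rangle$, with $h$ of order $n(h)$. If $\theta(h)\ne1$, let $\iota:C\to Q$ be the restriction of $\theta$. Otherwise $m<\infty$, and we let $\iota:C\to H$ send $h$ to an element of order $m$. In both cases $\iota$ embeds $C$ in a principal block and is compatible with $\theta$. We make
$$\Gamma=\langle G,t\mid t^{-1}xt=\iota(x),\ x\in C\rangle$$
into a $Q$-group by $\theta(t)=1$.

In the Bass--Serre tree, direct the edge $\gamma C$ from $\gamma G$ to $\gamma tG$. At the base vertex, the outgoing edges correspond to the cosets of $C$ in $G$, and the stabilizers of the incoming edges are the $G$-conjugates of $\iota(C)$. Now $C$ is malnormal in $G$ and meets these conjugates trivially. So a non-trivial element which fixes an outgoing edge at a vertex fixes no other edge at that vertex. Hence the fixed subtree of a non-trivial elliptic element is a vertex, or a star whose edges all point to one vertex. In both cases we call this vertex its {\it centre}. The centre of $g\in G\setminus\{1\}$ is the base vertex if and only if $g$ lies in no $G$-conjugate of $C$.

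Let $\mathcal C_0$ be the set of blocks of $G$ which are not conjugate to $C$ in $G$, and let $\mathcal C$ be the set of their $\Gamma$-conjugates. Moving its centre to the base vertex, we see that every marked elliptic element lies in a member of $\mathcal C$. If $A,A'\in\mathcal C_0$ and $\gamma A\gamma^{-1}\cap A'\ne1$, then $\gamma$ fixes the base vertex, so $\gamma\in G$. Thus $\mathcal C$ is a malnormal family.

Let $G'$ be the quotient given by Corollary \ref{tree}. It is admissible, since elements of finite order in $\Gamma$ are conjugate into $G$. The members of $\mathcal C_0$ remain blocks, and the conjugates of $C$ lie in principal blocks. \Fp

\begin{lemma}\label{simple}
Let $m=\infty$, let $G$ be admissible, and let $u,w\in N=\Ker\theta$ with $u\ne1$. Then there is $G'\succeq G$ such that $w$ lies in the normal closure of $u$ in the kernel of $G'\to Q$. Moreover this kernel is non-abelian.
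\end{lemma}

\Pf In $B_0=N*\langle s\rangle*\langle t\rangle$, with $s$ and $t$ of infinite order, consider the elements $z=ut^{-1}ut$, $s$ and $ws$. They have infinite order, and none of their non-trivial powers is conjugate into $N$. Form the HNN extension
$$B=\langle B_0,x,y\mid x^{-1}zx=s,\ y^{-1}zy=ws\rangle.$$
The normal closure of $u$ in $B$ contains $w$. A non-trivial element of $N$ fixes only the base vertex of the Bass--Serre tree of $B$. As $N$ is malnormal in $B_0$, it is also malnormal in $B$. Every element of finite order in $B$ is conjugate into $N$.

Now let $\Gamma=G*_NB$, with $\theta(B)=1$. In its Bass--Serre tree a non-trivial element fixes at most one edge at each vertex of type $B$, so its fixed subtree has diameter at most $2$. A marked elliptic element fixes exactly one vertex, which is of type $G$. Hence the $\Gamma$-conjugates of the blocks of $G$ form a family $\mathcal C$ as in Corollary \ref{tree}. The elements of finite order in $\Gamma$ are conjugate into $G$, so the resulting quotient $G'$ is admissible and $G\preceq G'$. The group $B$ embeds in the kernel of $G'\to Q$. \Fp

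We can now prove claims (a) and (b) of the Introduction.

\begin{theorem}\label{main}
There is an integer $n_0$ with the following property. Let $Q\ne1$ be a periodic group whose non-trivial elements have order at least $n_0$, and let $H\neq1$ be any group.
\begin{itemize}
\item[(a)] There is a Frobenius group $G=N\rtimes Q$ such that $N$ is a non-abelian simple group containing $H$, and every element of finite order of $N$ is conjugate in $G$ to an element of $H$.
\item[(b)] Suppose that $H$ has no involutions and has an element of finite order at least $n_0$. Then there is a Frobenius group $G=N\rtimes Q$ such that $H\subseteq N$ is malnormal in $G$, and every element of $N$ is conjugate in $G$ to an element of $H$. If $H$ is simple, then $N$ is non-abelian simple.
\end{itemize}
In both cases $|G|\le\kappa=\max\{\aleph_0,|H|,|Q|\}$.
\end{theorem}

\Pf Take $n_0$ from (\ref{constants}). Since $n_0\ge3$, the group $Q$ has no involutions. For (a) let $m=\infty$, and for (b) let $m$ be the order of the given element of $H$.

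Start with an admissible group $G^{(0)}$ of cardinality at most $\kappa$. Given $G^{(i)}$, list its non-principal blocks and, in case (a), all pairs $u,w$ in its kernel with $u\ne1$. The list has length at most $\kappa$. Go through it using Lemmas \ref{hnn} and \ref{simple}, omitting blocks which already lie in principal ones and taking unions at limit ordinals. This gives $G^{(i+1)}\succeq G^{(i)}$. Let $G$ be the union of all $G^{(i)}$, and let $N=\Ker\theta$.

Then $G=N\rtimes Q$ is admissible and all its blocks are principal. So $Q$ is malnormal and every element outside $N$ is conjugate into $Q$, that is, $G$ is a Frobenius group. In case (a), $N$ is non-abelian simple by construction, and its elements of finite order are unmarked, hence conjugate into $H$. In case (b), $H$ is a block and all non-trivial elements of $N$ are marked. Hence $H$ is malnormal and its conjugates cover $N$.

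It remains to consider (b) for simple $H$. For $x\in Q$ let $M_x$ be the normal closure of $H^x$ in $N$. Then $N$ is the union of the $M_x$. A non-trivial normal subgroup of $N$ meets some $H^x$ non-trivially, so it contains $M_x$. The subgroups $M_x$ are conjugate under the periodic group $Q$, hence none of them properly contains another. Therefore each $M_x$ is a minimal normal subgroup of $N$. If $M_x\ne M_y$, then $M_y$ centralizes $H^x$, and malnormality gives $M_y\subseteq H^x\subseteq M_x$, which is impossible. So all $M_x$ are equal to $N$, and $N$ is simple. Finally $H\ne N$, because $H$ is malnormal in $G$ and $Q$ normalizes $N$. Thus $N$ is not abelian. \Fp

Taking $H=\mathbb Z$ in (a) and $H=C_q$ in (b) we get the following.

\begin{corollary}\label{examples}
Let $Q$ be as in Theorem \ref{main}, and let $q\ge n_0$ be a prime. Then $Q$ is the complement of a Frobenius group with a torsion-free simple kernel, and of a Frobenius group with a non-abelian simple kernel of exponent $q$. For $Q=C_p$ the second group is infinite and has exactly $p+q-1$ conjugacy classes. \Fp
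\end{corollary}

These kernels already answer Sozutov's problem, because a locally nilpotent simple group is abelian. We can also pass to finitely generated groups.

\begin{corollary}\label{sozutov}
Let $p\ge n_0$ be a prime.
\begin{itemize}
\item[(a)] For every prime $q\ge n_0$ with $q\ne p$ there is a finitely generated infinite simple group of exponent $q$ with a fixed-point-free splitting automorphism of order $p$.
\item[(b)] Every countable group embeds in a finitely generated simple group with a splitting automorphism of order $p$.
\end{itemize}
\end{corollary}

\Pf Let $N\rtimes\langle t\rangle$ be a Frobenius group with $t$ of order $p$, and let $\varphi$ be conjugation by $t$. For $x\in N$ we have
\begin{equation}\label{split}
xx^\varphi\cdots x^{\varphi^{p-1}}=(xt^{-1})^p=1.
\end{equation}
Suppose that $L\ne1$ is a finitely generated, perfect, $\varphi$-invariant subgroup of $N$. Let $S$ be its quotient by a maximal proper $\varphi$-invariant normal subgroup. The $\varphi$-translates of a maximal normal subgroup of $S$ intersect trivially. So $S$ is either non-abelian simple, or a direct product of $p$ such groups permuted cyclically by $\varphi$. In the second case (\ref{split}) fails for a non-trivial element of one factor. Hence $S$ is non-abelian simple.

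For (a), take $N$ from Theorem \ref{main}(b) with $H=C_q$. The subgroup $L_0$ generated by the $\varphi$-translates of $H$ contains $H$ as a proper malnormal subgroup. So it is not nilpotent, and being of exponent $q$ it is infinite. By Kostrikin's solution of the restricted Burnside problem \cite{Ko90}, the intersection $L$ of its subgroups of finite index has finite index. Then $L$ is finitely generated, $\varphi$-invariant and without non-trivial finite quotients, hence perfect. The group $S$ is non-abelian simple of exponent $q$, and thus infinite. By (\ref{split}) a fixed point of $\varphi$ in $S$ satisfies $x^p=1$, so it is trivial.

For (b), embed the given group and $\mathbb Z$ in a finitely generated simple group $H$, see \cite{Ha74}. Take $N$ from Theorem \ref{main}(a), and let $L$ be generated by the $\varphi$-translates of $H$. The image of $H$ in $S$ is non-trivial, so $H$ embeds in $S$. As $S$ is not of exponent $p$, (\ref{split}) shows that $\varphi$ acts non-trivially on it. \Fp

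The hypothesis on $Q$ in Theorem \ref{main} cannot simply be dropped, since an element of order $2$ or $3$ in the complement makes the kernel nilpotent. This leaves the following question.

\begin{problem}
What is the least prime $p$ such that $C_p$ is the complement of a Frobenius group whose kernel is not locally nilpotent?
\end{problem}

\begin{remark}
{\rm For $Q=C_p$ the groups of Theorem \ref{main}(a) satisfy the identity $x^p=1$ on a coset of a subgroup of finite index. Yet they contain free subgroups and may be virtually torsion-free. In contrast, a linear group with a coset identity is virtually soluble when it is finitely generated, by Breuillard--Gelander \cite{BG07}. Our groups are not residually finite, so they do not decide whether a finitely generated residually finite group with a coset identity satisfies a law, cf.\ \cite{LS16}.}
\end{remark}

\end{document}
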